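\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Temporal Envy-Freeness up to a Bounded Number of Items\\ for All Additive Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study fair division when indivisible items arrive one at a time, in an order known in advance, and each must be given on arrival to one of $n$ agents with additive valuations. An allocation is \emph{temporal-EF$k$} if it is envy-free up to $k$ items after every arrival. With three or more agents, $k=1$ is impossible. The known positive results restrict the valuations, lose a multiplicative factor, or measure envy against the largest value in the instance. We prove that temporal-EF$k$ allocations always exist for some $k$ that depends only on $n$, and neither on the number of items nor on their values. For goods we achieve $k=O(n^3\log^2 n)$ in polynomial time. For chores and mixed manna we achieve $k=O(n^9)$. The latter is a consequence of a consensus theorem: given $d$ additive valuations, the items can be split into $n$ bundles so that, at all times and under every valuation, any two bundles are equally good up to $\mathrm{poly}(n,d)$ items. Here a polynomial dependence on $d$ is necessary.
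\end{abstract}

\section{Introduction}

When resources are handed out over a long period, fairness at the very end is not enough. One would like the allocation built so far to be fair at every moment. For indivisible items, the standard way to relax envy-freeness is \emph{envy-freeness up to $k$ items} (EF$k$), which tolerates envy that disappears once $k$ items are set aside. Offline, EF1 is always achievable for additive valuations \citep{LMMS04,ACIW22}. Without information about the future, no deterministic algorithm guarantees EF$k$ for any $k$ \citep{NT26}.

This has led to the study of algorithms with foresight. \citet{HPPZ19} showed that, when the sequence of goods is known, EF1 can be maintained for two agents but not for three. Positive results for more agents have mostly come from restricting the valuations \citep{ELLNT25}. In particular, \citet{ALMT25} maintain EF2 for personalized $2$-value instances by looking $n-1$ goods ahead. Their guarantee degrades by a factor of $\sqrt{\alpha}$ when values range over $[1,\alpha]$, and they ask what else knowledge of the future makes possible. The most basic form of this question is the following.

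\begin{quote}
\emph{If the future is known, can EF$k$ be maintained for arbitrary additive valuations, with a $k$ that does not grow with the length of the sequence?}
\end{quote}

Two recent results come closest. \citet{Chen26} maintains a $1/(n-1)$-approximation of EF1 for goods, and shows that for chores no finite approximation of EF1 is possible when $n\ge3$. \citet{MS26} keep the envy at $O(n)$ at all times when values lie in $[0,1]$. Neither guarantee implies EF$k$. A multiplicative loss lets the envy grow with the horizon. An additive bound is measured in units of the most valuable item, which may lie in a third agent's bundle or may not have arrived yet, while the envied bundle consists of a huge number of tiny items. To the best of our knowledge, the question was open already for three agents.

\medskip
\noindent\textbf{Contribution and Technical Considerations.}
We answer the question affirmatively for every number of agents.
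\begin{itemize}
\item Every instance with additive goods has a temporal-EF$k$ allocation with $k=O(n^3\log^2 n)$, and one can be computed in polynomial time (Theorem~\ref{thm:goods}).
\item For any $d$ additive valuations, of arbitrary signs, there is a partition into $n$ bundles that is a \emph{consensus} up to $O(n^2d^{6.5}\log^6(nd))$ items at all times (Theorem~\ref{thm:consensus}). This gives temporal-EF$k$ allocations with $k=O(n^9)$ for chores and mixed manna, and a polynomial bound for groups of agents (Corollary~\ref{cor:mixed}).
\item Temporal consensus may require $d-1$ removals (Theorem~\ref{thm:lower}). Thus the best bound is polynomial in $d$ for any fixed number of bundles, and exceeds the $\Theta(\sqrt d)$ bound for a single, static division \citep{MS22}.
\end{itemize}

We reduce EF$k$ to two requirements. First, $O(\log n)$ normalized weights per agent must be balanced among the bundles in every period of time. Second, each agent must at all times own an \emph{anchor}, that is, one of the $K$ items of largest order of magnitude that it has seen so far. Each requirement is easy to meet alone. The difficulty is to meet both, because anchors expire, and the items that replace them can unbalance the weights of the other agents without bound.

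To resolve this, we classify potential anchors by the number of weights that accumulate heavily during their lifetimes. An anchor is cheap for such a weight, since many other items can compensate for it. Within a class, the remaining weights can be averaged over a choice among disjoint families of anchors. For chores, compensation has to be exact, and we count linearly independent directions in place of weights.

\medskip
\noindent\textbf{Further Related Work.}
Temporal fairness was formalized by \citet{ELLNT25} and \citet{CES25}. Later work treats mixed manna in restricted settings \citep{CLT26}, chores \citep{Teh26}, and items that may be delayed \citep{CL26,AGMP26}. The gap between additive envy and EF$k$ is also pointed out by \citet{CTW26}, who study randomized online algorithms.

Several of our ingredients come from earlier work. The balancing tool is the theorem of \citet{BG81}, and \citet{MS26} also derive their bound from a theorem on balancing prefix sums of vectors. Treating an agent's largest items separately from a discrepancy argument is due to \citet{MS22}. Lemma~\ref{lem:candidates} is a version, with many representatives per agent, of the reverse sweep used by \citet{Chen26}. The passage from two bundles to $n$ follows \citet{DS03}. The main new ingredients are Lemmas~\ref{lem:cover} and~\ref{lem:split}.

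\section{Preliminaries}

There are $n\ge2$ agents, $N=[n]$, and $m$ items, $M=[m]$, where item $t$ arrives at time $t$. The whole instance is known in advance. Each agent $i$ has an additive valuation $v_i$. The items are \emph{goods} if all values are nonnegative, \emph{chores} if all are nonpositive, and \emph{mixed manna} in general. An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $M$. For $X\subseteq M$ and a function $c$ on items, we write $X^t=X\cap[t]$ and $c(X)=\sum_{g\in X}c(g)$.

\begin{definition}[Temporal-EF$k$, Temporal Consensus]
Given a valuation $v$ and disjoint sets $X,Y$, we say that $X$ \emph{$k$-dominates} $Y$ if $v(X\setminus R)\ge v(Y\setminus R)$ for some set $R$ of at most $k$ items. An allocation is \emph{temporal-EF$k$} if $A_i^t$ $k$-dominates $A_j^t$ under $v_i$, for all $i\ne j$ and all $t$. It is a \emph{temporal $k$-consensus} for valuations $v_1,\dots,v_d$ if $A_i^t$ $k$-dominates $A_j^t$ under each of these valuations, for all $i\ne j$ and all $t$.
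\end{definition}

We use the following theorem, and recall its proof to make the running time clear.

\begin{lemma}[\citealp{BG81}]\label{lem:BG}
Fix any norm on $\R^q$. Let $C_1,\dots,C_s$ be finite sets of vectors of norm at most $E$, each containing $0$ in its convex hull. There are $y_j\in C_j$ such that $\|y_1+\dots+y_b\|\le 2qE$ for all $b\le s$. For rational input they can be found in polynomial time.
\end{lemma}

\begin{proof}
For $b=1,\dots,s$, maintain probability distributions on $C_1,\dots,C_b$ whose means sum to zero. To add $C_b$, give it a distribution of mean zero. Then move to a vertex of the polytope of such families of distributions, without enlarging any support. The polytope is defined by $b+q$ equations and nonnegativity, so at most $q$ distributions are not point masses. A point mass never changes later. At the end, pick each $y_j$ from its support. Then $y_1+\dots+y_b$ differs from the sum of the means after step $b$ in at most $q$ terms, each by at most $2E$.
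\end{proof}

A \emph{window} is a set of consecutive time steps, and $W^-$ denotes the window $W$ without its last step.

\begin{definition}[Interval System]
An \emph{interval system} is a set $G\subseteq M$ together with a window $I_g$ starting at $g$, for each $g\in G$. Item $g$ \emph{covers} the times in $I_g$. The system has \emph{depth at most $L$} if no time is covered by more than $L$ items.
\end{definition}

We need three standard facts about intervals.
\begin{enumerate}
\item[(F1)] An inclusion-minimal subset of $G$ that covers the same times as $G$ has depth at most $2$.
\item[(F2)] A family of windows in which no time appears more than $L$ times splits into $L$ families of pairwise disjoint windows.
\item[(F3)] Every $x\in[0,1]^G$ is a convex combination of vectors $y\in\{0,1\}^G$ with $|\sum_{g:\,t\in I_g}(y_g-x_g)|\le1$ for all $t$. This holds because interval matrices are totally unimodular \citep[Chapter~19]{Sch86}.
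\end{enumerate}

Both of our main lemmas cut time in the same way. A \emph{rank function} assigns to each window a number in $\{0,\dots,q\}$, is monotone under inclusion, and is $0$ on the empty window. For $r\in\{0,\dots,q\}$, cut $[m]$ from left to right into \emph{$r$-blocks}, ending each block as soon as its rank exceeds $r$ or time runs out. The \emph{class} of an item $g\in G$ is $\rank(I_g)$. Every $r$-block except the last has rank more than $r$, so:
\begin{enumerate}
\item[(B1)] Every $r$-block $W$ satisfies $\rank(W^-)\le r$.
\item[(B2)] If $g$ has class $r$, then $I_g$ meets only the $r$-block in which $g$ arrives and possibly the next one.
\end{enumerate}

\section{Temporal Consensus Needs Linearly Many Removals}

We begin with an instance that shows how balancing some valuations can deprive a bundle of all the best items of another valuation. The later sections have to overcome this obstacle.

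\begin{theorem}\label{thm:lower}
For all $n,d\ge2$, there are $d$ nonnegative additive valuations that admit no temporal $(d-2)$-consensus with $n$ bundles.
\end{theorem}

\begin{proof}
Let $k=d-2$. Take a complete rooted tree of height $d-1$ in which every internal node has $2k(n-1)+1$ children. The items are the non-root nodes, and they arrive in preorder. For $\ell\in[d-1]$, let $v_\ell$ be $1$ on the nodes of depth $\ell$ and $0$ elsewhere. Let $v_d(g)=2^{\pi(g)}$, where $\pi(g)$ is the position of $g$ in postorder.

Suppose that a temporal $k$-consensus exists. Then any two bundles always hold the same number of items of depth $\ell$, up to a difference of $k$. The children of a node are consecutive among the items of their depth. If $A_1$ received none of them, another bundle would receive at least $2k+1$, and its lead over $A_1$ would rise from at least $-k$ to at least $k+1$. So every internal node has a child in $A_1$, and there is a path from the root to a leaf $t$ whose $d-1$ items all lie in $A_1$.

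At time $t$, every item that has arrived and is off this path precedes $t$ in postorder. Hence $v_d(A_2^t)<2^{\pi(t)}$. Each of the $k+1$ items on the path is worth at least $2^{\pi(t)}$, so $A_2^t$ does not $k$-dominate $A_1^t$, a contradiction.
\end{proof}

\section{An Algorithm for Goods}\label{sec:goods}

\begin{theorem}\label{thm:goods}
Every instance with $n$ agents and additive goods has a temporal-EF$k$ allocation with $k=O(n^3\log^2 n)$. For rational values, Algorithm~\ref{alg:main} computes one in polynomial time.
\end{theorem}

We first translate EF$k$ into conditions that do not depend on the magnitudes of the values. Fix a nonnegative valuation $v$ and positive integers $K$ and $w$. We may assume $m\ge K$, since our bounds on $k$ will be at least $K$.

The \emph{scale} of an item is $s(g)=\lceil\log_2v(g)\rceil$, with $s(g)=-\infty$ if $v(g)=0$. Order the items by decreasing scale, breaking ties in favor of earlier arrival. Let $T(t)$ consist of the first $\min\{K,t\}$ items of $[t]$ in this order. Clearly,
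\begin{equation}\label{eq:mono}
g\in T(t)\ \text{ and }\ g\le t'\le t\quad\Longrightarrow\quad g\in T(t').
\end{equation}
For $t\ge K$, let $\sigma(t)$ be the smallest scale in $T(t)$. It is nondecreasing in $t$.

Call $g$ \emph{early} if $g\in T(g)$. By \eqref{eq:mono}, all items of every $T(t)$ are early. Each scale has at most $K$ early items. An item $g$ that is not early has $s(g)\le\sigma(g)$. If it also has positive value, we call it \emph{near} when $s(g)>\sigma(g)-w$ and \emph{far} otherwise. The \emph{weights} of $v$ are the $w+1$ functions $c_0,\dots,c_w:M\to[0,1]$ given by
\[
c_{\,s(g)\bmod w}(g)=\frac{v(g)}{2^{s(g)}}\quad\text{if $g$ is near},
\qquad\qquad
c_w(g)=\frac{v(g)}{2^{\sigma(g)-w}}\quad\text{if $g$ is far},
\]
and equal to zero in all other cases. In particular, all weights vanish on early items.

\begin{lemma}\label{lem:reduction}
Let $\Delta$ be a positive integer with $2^w\ge8\Delta+4K$. Let $X,Y\subseteq M$ be disjoint sets such that
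\begin{enumerate}
\item[(a)] $X\cap T(t)\neq\emptyset$ for every $t\ge K$;
\item[(b)] $c(Y\cap U)-c(X\cap U)\le\Delta$ for every weight $c$ of $v$ and every window $U$.
\end{enumerate}
Then, for every $t$, there is $R\subseteq Y^t$ with $|R|\le(w+1)K+2w\Delta$ and $v(X^t)\ge v(Y^t\setminus R)$.
\end{lemma}

\begin{proof}
If $t<K$ or $\sigma(t)=-\infty$, then fewer than $K$ items of positive value have arrived, and we remove those in $Y^t$. Otherwise write $\sigma=\sigma(t)$. For each integer $s\le\sigma$, let $P_s$ be the set of near items of scale $s$ in $[t]$, and let $F_s$ be the set of far items $g\le t$ with $\sigma(g)=s$. Together with the early items, these sets partition the items of positive value in $[t]$.

All items of $P_s$ arrive in the window $\{g\le t: s\le\sigma(g)<s+w\}$. A near item $g$ in this window has its scale in $(\sigma(g)-w,\sigma(g)]$, and $s$ is the only integer of its residue modulo $w$ in that range. So on this window, $c_{\,s\bmod w}$ equals $v/2^s$ on $P_s$ and is zero elsewhere. Similarly, on the window $\{g\le t:\sigma(g)=s\}$, the weight $c_w$ equals $v/2^{s-w}$ on $F_s$ and is zero elsewhere. By (b),
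\begin{equation}\label{eq:scales}
v(Y\cap P_s)-v(X\cap P_s)\le\Delta2^s,\qquad v(Y\cap F_s)-v(X\cap F_s)\le\Delta2^{s-w}.
\end{equation}

Put in $R$ all early items of $Y^t$ of scale greater than $\sigma-w$. There are at most $(w+1)K$ of them, since fewer than $K$ items of $[t]$ have scale greater than $\sigma$. For each $s\in(\sigma-w,\sigma]$, also put in $R$ any $2\Delta$ items of $Y\cap P_s$, or all of them if there are fewer. Each is worth more than $2^{s-1}$, so what remains of $Y\cap P_s$ is worth at most $v(X\cap P_s)$.

By \eqref{eq:scales}, the sets $P_s$ with $s\le\sigma-w$ contribute at most $2\Delta2^{\sigma-w}$ to $v(Y^t\setminus R)-v(X^t)$. The same bound holds for the total contribution of the sets $F_s$. The early items of $Y^t\setminus R$ are worth at most $2K2^{\sigma-w}$ in total. Finally, by (a), $X^t$ contains an early item worth more than $2^{\sigma-1}$. Therefore
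\[
v(Y^t\setminus R)-v(X^t)\le(4\Delta+2K)2^{\sigma-w}-2^{\sigma-1}\le0.\qedhere
\]
\end{proof}

We call an item of $X\cap T(t)$ an \emph{anchor}. The next lemma reserves many candidate anchors for each valuation, so that different valuations never compete for one. We write $T_i(t)$ for the set $T(t)$ of $v_i$.

\begin{lemma}\label{lem:candidates}
Let $v_1,\dots,v_d$ be nonnegative valuations and let $K=dL$. There are pairwise disjoint interval systems $M_1,\dots,M_d$ of depth at most $L$ such that, for every $i$, each time $t\ge K$ is covered by exactly $L$ items of $M_i$, and $g\in T_i(t)$ whenever $g\in M_i$ covers $t$.
\end{lemma}

\begin{proof}
For $t=m,m-1,\dots,K$ we maintain pairwise disjoint sets $H_i(t)\subseteq T_i(t)$ of size $L$. For $t=m$ they can be chosen greedily, because $|T_i(m)|=dL$. When passing from $t$ to $t-1$, keep every held item other than $t$, as \eqref{eq:mono} allows. If $t\in H_i(t)$, replace it by an item of $T_i(t-1)$ that is not held. One exists, since only $dL-1$ other items are held.

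Let $M_i=\bigcup_tH_i(t)$. For $g\in M_i$, let $I_g$ run from $g$ to the largest $t$ with $g\in H_i(t)$. An item is released only when the sweep passes its arrival time, and it is never eligible afterwards. So the sets $M_i$ are disjoint. The items of $M_i$ covering $t$ form $H_i(t)$ if $t\ge K$, and a subset of $H_i(K)$ if $t<K$. The last assertion follows from \eqref{eq:mono}.
\end{proof}

The heart of the proof is that agent $i$ can select anchors from $M_i$ while taking, in every window, little more than a $1/n$ share of any weight on $M_i$. We defer the proof to Section~\ref{sec:cover}.

\begin{lemma}\label{lem:cover}
Let $G$ be an interval system of depth at most $L=8n(q+1)$, and let $\mathcal C$ be a collection of $q$ functions from $G$ to $[0,1]$. One can find in polynomial time a set $S\subseteq G$ such that
\begin{enumerate}
\item[(a)] $S$ covers every time that is covered by $L$ items of $G$;
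\item[(b)] $c(S\cap U)\le\frac1n\,c(G\cap U)+45n(q+1)$ for every $c\in\mathcal C$ and every window $U$.
\end{enumerate}
\end{lemma}

The algorithm uses the parameters
\[
q=n(w+1),\qquad L=8n(q+1),\qquad K=nL,\qquad \Delta=100n(q+1),
\]
where $w$ is the least positive integer with $2^w\ge8\Delta+4K$. The right-hand side is $O(n^3w)$, so $w=O(\log n)$.

\begin{algorithm}[ht]
\caption{Anchor-and-Balance$(v_1,\dots,v_n;M)$}\label{alg:main}
\begin{algorithmic}[1]
\State Compute the collection $\mathcal C$ of the $q$ weights of all agents.
\State Compute $M_1,\dots,M_n$ by Lemma~\ref{lem:candidates}.
\For{$i\in N$}
\State Compute $S_i\subseteq M_i$ by Lemma~\ref{lem:cover}, and give $S_i$ to agent $i$.
\State Split each good of $M_i\setminus S_i$ fractionally and equally among $N\setminus\{i\}$.
\EndFor
\State Split each good outside $\bigcup_iM_i$ fractionally and equally among $N$.
\State Round the fractional goods by Lemma~\ref{lem:BG}, preserving all weights of all bundles on all prefixes up to an error of $2nq$.\label{line:round}
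\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:goods}]
Let $x_{bg}$ be the fraction of good $g$ held by agent $b$ before line~\ref{line:round}. For each $a$ with $x_{ag}>0$, form the vector in $\R^{nq}$ with entries $c(g)(\one[b=a]-x_{bg})$, for $b\in N$ and $c\in\mathcal C$. These vectors have $\ell_\infty$-norm at most $1$, and their average with coefficients $x_{ag}$ is zero. Lemma~\ref{lem:BG} thus selects a recipient for each good, with the error stated in line~\ref{line:round}. On any window, each weight of each bundle changes by at most $4nq$.

Fix agents $j\neq i$. We verify the conditions of Lemma~\ref{lem:reduction} for $v_j$, with $X=A_j$ and $Y=A_i$. Condition (a) holds because $S_j\subseteq A_j$ covers every $t\ge K$, and an item of $M_j$ covering $t$ lies in $T_j(t)$.

For (b), let $c$ be a weight of $v_j$ and let $U$ be a window. The goods of $M_j$ are early for $v_j$, so $c$ vanishes on them. Agents $i$ and $j$ hold equal fractions of every good outside $M_i\cup M_j$. Hence, by Lemma~\ref{lem:cover},
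\begin{align*}
\sum_{g\in U}(x_{ig}-x_{jg})c(g)&=c(S_i\cap U)-\frac{c((M_i\setminus S_i)\cap U)}{n-1}\\
&=\frac{n\,c(S_i\cap U)-c(M_i\cap U)}{n-1}\le90n(q+1).
\end{align*}
Rounding adds at most $8nq$, so $c(A_i\cap U)-c(A_j\cap U)\le\Delta$. Lemma~\ref{lem:reduction} now gives temporal-EF$k$ with $k=(w+1)K+2w\Delta=O(n^3\log^2n)$. Every step takes polynomial time.
\end{proof}

\subsection{Proving Lemma~\ref{lem:cover}}\label{sec:cover}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Say that $c\in\mathcal C$ is \emph{heavy} on a window $W$ if $c(G\cap W)\ge4n$. Let $\rank(W)$ be the number of functions that are heavy on $W$. This is a rank function, so classes and blocks are defined. An item $g$ is \emph{$c$-long} if $c$ is heavy on $I_g$, and \emph{$c$-short} otherwise.

Let $\ell=4n$. For each class $r$, extract disjoint sets $G_{r,1},\dots,G_{r,\ell}$ one after another. Each is an inclusion-minimal set of not yet extracted items of class $r$ that covers the same times as all such items. By (F1), each has depth at most $2$. Consequently, a time covered by at least $2\ell$ items of class $r$ is covered by every one of $G_{r,1},\dots,G_{r,\ell}$.

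A \emph{task} is a pair $J=(r,W)$, where $W$ is an $r$-block. It has $\ell$ \emph{options}. Option $a$ consists of the items of $G_{r,a}$ whose windows meet $W$. Let $\lambda_c(J,a)$ be the total $c$-weight of the $c$-short items in this option, and let $\bar\lambda_c(J)$ be the average of $\lambda_c(J,a)$ over $a\in[\ell]$.

\begin{claim}\label{cl:load}
For all $c$, $J$ and $a$, we have $\lambda_c(J,a)\le E:=6n$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:load}]
Let $J=(r,W)$. At most four items of the option cover the first or the last step of $W$. All others have $I_g\subseteq W^-$. Suppose that one of these others, $g$, is $c$-short. The $r$ functions that are heavy on $I_g$ are also heavy on $W^-$, and $c$ is not among them. By (B1), $c$ is not heavy on $W^-$, so these other items have total $c$-weight less than $4n$. In any case $\lambda_c(J,a)\le4n+4\le6n$.
\end{proof}

Sort the tasks of all classes together by the first step of their blocks. For each task, the vectors $(\lambda_c(J,a)-\bar\lambda_c(J))_{c\in\mathcal C}$, for $a\in[\ell]$, sum to zero and have $\ell_\infty$-norm at most $E$. By Lemma~\ref{lem:BG}, we can choose an option $a(J)$ for each task so that every set $\mathcal J$ of consecutive tasks satisfies
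\begin{equation}\label{eq:tasks}
\sum_{J\in\mathcal J}\lambda_c(J,a(J))\le\sum_{J\in\mathcal J}\bar\lambda_c(J)+4qE\qquad\text{for all }c\in\mathcal C.
\end{equation}
Take the union of the chosen options, and let $S$ be an inclusion-minimal subset of it that covers the same times. By (F1), $S$ has depth at most $2$. The construction takes polynomial time.

For (a), let $t$ be covered by $L=2\ell(q+1)$ items. At least $2\ell$ of them have the same class $r$. Then every option of the task $(r,W)$ with $t\in W$ covers $t$, and so does $S$.

For (b), fix $c$ and a window $U$. We start with the $c$-long items of $S\cap U$. At most two of them cover the last step of $U$. Each of the others has $I_g\subseteq U$ and $c(G\cap I_g)\ge4n$. Since $S$ has depth at most $2$, the number of $c$-long items in $S\cap U$, and hence their weight, is at most
\begin{equation}\label{eq:long}
\frac{c(G\cap U)}{2n}+2.
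\end{equation}

We turn to the $c$-short items of $S\cap U$. Let $\mathcal J$ be the set of tasks whose blocks start in $U$. These tasks are consecutive. By (B2), each item of $S\cap U$ belongs to the chosen option of a task in $\mathcal J$, or of one of two further tasks per class. These two correspond to the block containing the first step of $U$ and to the first block starting after $U$. By Claim~\ref{cl:load} and \eqref{eq:tasks}, the $c$-short items of $S\cap U$ weigh at most
\[
\sum_{J\in\mathcal J}\bar\lambda_c(J)+4qE+2(q+1)E.
\]
The last task of each class in $\mathcal J$ contributes at most $E$ to this sum. The blocks of the other tasks in $\mathcal J$ lie inside $U$. So an item in one of their options either arrives in $U$ or is among the at most $L$ items covering the first step of $U$. By (B2), an item belongs to at most two options overall. Therefore
\[
\sum_{J\in\mathcal J}\bar\lambda_c(J)\le(q+1)E+\frac2\ell\bigl(c(G\cap U)+L\bigr)=\frac{c(G\cap U)}{2n}+(q+1)(E+4).
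\]
Adding \eqref{eq:long}, we obtain
\[
c(S\cap U)\le\frac{c(G\cap U)}{n}+(q+1)(7E+6)\le\frac{c(G\cap U)}{n}+45n(q+1).\qedhere
\]
\end{proof}

\section{Going Beyond Goods}

Algorithm~\ref{alg:main} relies on the fact that an agent needs an anchor only in its own bundle. For chores, it is the \emph{other} bundles that need anchors. We therefore prove a symmetric statement, in which every bundle has an anchor for every valuation.

\begin{theorem}\label{thm:consensus}
For any $d$ additive valuations, of arbitrary signs, and any $n\ge2$, there is a temporal $k$-consensus with $n$ bundles, where $k=O(n^2d^{6.5}\log^6(nd))$.
\end{theorem}

Applying the theorem to the valuations of all agents gives the following.

\begin{corollary}\label{cor:mixed}
Every instance with $n$ agents and additive chores or mixed manna has a temporal-EF$k$ allocation with $k=O(n^9)$. If $d$ agents form $n$ groups, and each group shares one bundle, then there is an allocation that is temporal-EF$k$ for every member of every group, with $k$ as in Theorem~\ref{thm:consensus}.
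\end{corollary}

The next lemma replaces Lemma~\ref{lem:cover} and is proved in Section~\ref{sec:split}. From now on, $\|\cdot\|$ is the Euclidean norm. It is essential that the first bound does not depend on $L$.

\begin{lemma}\label{lem:split}
Let $G$ be an interval system of depth at most $L$, where $L\ge q\ge1$. Let $u_g\in\R^q$ satisfy $\|u_g\|\le1$ for $g\in G$, and let $p\in[1/3,2/3]$. There is $S\subseteq G$ such that, for every $t$,
\[
\Bigl|\sum_{g\in G:\,t\in I_g}(\one[g\in S]-p)\Bigr|\le3(q+1)
\qquad\text{and}\qquad
\Bigl\|\sum_{g\in G^t}(\one[g\in S]-p)u_g\Bigr\|\le312\,q^3L^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:consensus}]
We first extend Lemma~\ref{lem:split} to $n$ parts. A set that has to be divided into $n'\ge2$ parts is split with $p=\lfloor n'/2\rfloor/n'$. The two sides are then divided recursively into $\lfloor n'/2\rfloor$ and $\lceil n'/2\rceil$ parts.

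Let $f(X)$ be either the number of items of $X$ covering $t$ or the vector $\sum_{g\in X^t}u_g$, and let $\varepsilon$ be the corresponding bound in the lemma. A final part arises from a chain $G=G_0\supseteq\dots\supseteq G_h$, where $G_j$ is divided into $n_j$ parts and $n_h=1$. The distance between $f(G_j)/n_j$ and $f(G_{j-1})/n_{j-1}$ is at most $\varepsilon/n_j$. Since $n_j\le\frac23n_{j-1}$, we have $\sum_j1/n_j\le3$. So every part $X$ has $f(X)$ within $3\varepsilon$ of $f(G)/n$.

Now suppose that the valuations are nonnegative, and set
\[
q=d(w+1),\qquad L=10n(q+1),\qquad K=dL,\qquad\Delta=\bigl\lceil4(d+1)\sqrt d\cdot936\,q^3L^2\bigr\rceil,
\]
where $w$ is the least positive integer with $2^w\ge8\Delta+4K$. Since $\Delta=O(n^2d^{6.5}w^5)$, we have $w=O(\log(nd))$. Let $u_g$ list the $q$ weights of $g$, divided by $\sqrt d$. An item has at most one nonzero weight per valuation, so $\|u_g\|\le1$.

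Take $M_1,\dots,M_d$ from Lemma~\ref{lem:candidates}. Let $M_0$ consist of the remaining items, with $I_g=\{g\}$. Divide each of these $d+1$ systems into $n$ parts as above, and let $A_a$ be the union of their $a$-th parts.

For $i\in[d]$ and $t\ge K$, each part of $M_i$ has at least $L/n-9(q+1)>0$ items covering $t$. Hence every bundle meets $T_i(t)$. Moreover, for every weight $c$, the quantity $c(A_a^t)$ is within $\Delta/4$ of $c([t])/n$. So on any window, any two bundles differ in weight by at most $\Delta$. Lemma~\ref{lem:reduction} applies to every valuation and every ordered pair of bundles, and gives $k=(w+1)K+2w\Delta=O(n^2d^{6.5}\log^6(nd))$.

For arbitrary signs, write each valuation as $v=v^+-v^-$, where $v^\pm(g)=\max\{\pm v(g),0\}$. Apply the above to these $2d$ nonnegative valuations. For $X=A_a^t$ and $Y=A_b^t$, we obtain $R\subseteq Y$ and $R'\subseteq X$, each of size at most $k$, with $v^+(X)\ge v^+(Y\setminus R)$ and $v^-(Y)\ge v^-(X\setminus R')$. We may assume that $v>0$ on $R$ and $v<0$ on $R'$. Then
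\[
v(X\setminus R')=v^+(X)-v^-(X\setminus R')\ge v^+(Y\setminus R)-v^-(Y)=v(Y\setminus R),
\]
so $X$ $2k$-dominates $Y$.
\end{proof}

\subsection{Proving Lemma~\ref{lem:split}}\label{sec:split}

We round the constant vector $p$ one class at a time. Most of the error caused by rounding an item is cancelled by slightly changing the fractional values of items that lie within its window. The rank of a window will count the directions in which such cancellation is possible.

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $B=6L^2$ and $H=16qB$. For a window $W$, let $\Gamma(W)$ be the set of items $h\in G$ that have $I_h\subseteq W$ and do not arrive at the first step of $W$. Define
\[
Z(W)=\Bigl\{\sum_{h\in\Gamma(W)}a_hu_h\ :\ |a_h|\le1\text{ for all }h,\ \ \Bigl\|\sum_{h\in\Gamma(W),\,h\le t}a_hu_h\Bigr\|\le H\text{ for all }t\Bigr\}.
\]
This set is compact, convex and symmetric about $0$, and it grows with $W$. An \emph{$r$-disc} is a Euclidean ball of radius $B$, centered at $0$, in an $r$-dimensional subspace. Let $\rank(W)$ be the largest $r$ such that $Z(W)$ contains an $r$-disc. This is a rank function.

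\begin{claim}\label{cl:residual}
Let $W$ be an $r$-block, and let $Q$ be the set of items of class $r$ arriving in $W$. There are reals $a_{gh}$, for $g\in Q$ and $h\in G$, such that
\begin{enumerate}
\item[(i)] $a_{gh}\ne0$ only if $h\in I_g$ and $h$ has class less than $r$;
\item[(ii)] $|a_{gh}|\le2/B$, and $\|\sum_{h\le t}a_{gh}u_h\|\le32q$ for all $t$;
\item[(iii)] the residuals $\rho_g=u_g-\sum_ha_{gh}u_h$ satisfy $\sum_{g\in Q}\|\rho_g\|\le5qB$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:residual}]
Call $g\in Q$ \emph{inner} if $g\in\Gamma(W^-)$. Every other item of $Q$ arrives at the first step of $W$ or covers its last step. There are at most $L+1$ such items, and we set their coefficients to zero. If there is no inner item, we are done. Otherwise, $\rank(W^-)=r$ by (B1) and monotonicity.

By John's theorem \citep{John48}, applied in the span of $Z(W^-)$, there is a centered ellipsoid $\mathcal E$ with $\mathcal E\subseteq Z(W^-)\subseteq\sqrt q\,\mathcal E$. At most $r$ of its semi-axes have length $B$ or more. Let $V$ be the span of its $r$ longest axes, and let $P$ be the orthogonal projection onto $V^\perp$. Then
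\begin{equation}\label{eq:thin}
\|Pz\|\le\sqrt q\,B\qquad\text{for all }z\in Z(W^-).
\end{equation}

For each inner item $g$, fix an inclusion-minimal nonempty window $W_g\subseteq I_g$ of rank $r$, and an $r$-disc $D_g\subseteq Z(W_g)$. If $h\in\Gamma(W_g)$, then $I_h$ is a proper subwindow of $W_g$, so $h$ has class less than $r$. Call $g$ \emph{tilted} if some $z_g\in D_g$ has $\|Pz_g\|>B/2$.

\smallskip
\noindent\emph{There are at most $16qL$ tilted items.} If not, (F2) gives $16q$ tilted items with pairwise disjoint windows $W_g$. By averaging over signs, some combination $z=\frac12\sum\pm z_g$ of their vectors satisfies
\[
\|Pz\|^2\ge\tfrac14\sum\|Pz_g\|^2>qB^2.
\]
Combining the representations of the vectors $z_g\in Z(W_g)$ represents $z$ with coefficients of absolute value at most $1/2$. In any prefix sum, each completed window contributes at most $B/2$, and at most one window is in progress. So the prefix sums have norm at most $16q\cdot B/2+H/2=H$. Thus $z\in Z(W^-)$, contradicting \eqref{eq:thin}. We set the coefficients of the tilted items to zero as well.

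\smallskip
\noindent\emph{Coefficients for the remaining items.} Let $g$ be inner and not tilted. Every $z$ in the span of $D_g$ has $\|z-Pz\|\ge\|z\|/2$. So the orthogonal projection onto $V$ maps this $r$-dimensional span bijectively onto $V$. Hence the span contains a vector $z_g$ with $\|z_g\|\le2$ and $u_g-z_g\in V^\perp$. Since $z_g\in(2/B)Z(W_g)$, we can write $z_g=\sum_ha_{gh}u_h$ with coefficients satisfying (i) and (ii), as $2H/B=32q$. The residual $\rho_g=u_g-z_g$ lies in $V^\perp$ and has norm at most $3$.

\smallskip
\noindent\emph{The norms of these residuals sum to at most $2qB$.} If not, choose a set $Q'$ of these items with
\[
2qB<\sum_{g\in Q'}\|\rho_g\|\le2qB+3.
\]
A standard Gaussian vector $\gamma\in\R^q$ satisfies $\mathbb E|\langle\gamma,\rho\rangle|\ge\|\rho\|/2$ for every $\rho$, and $\mathbb E\|\gamma\|\le\sqrt q$. So some unit vector $y$ has $\sum_{g\in Q'}|\langle y,\rho_g\rangle|>\sqrt qB$. With suitable signs, $z=\sum_{g\in Q'}\pm\rho_g$ therefore lies in $V^\perp$ and has norm greater than $\sqrt qB$.

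Expand $z$ in terms of the vectors $u_h$, $h\in\Gamma(W^-)$. The items of $Q'$ have coefficient $\pm1$. By (i) and (ii), every other item has a coefficient of absolute value at most $2L/B\le1$. In the prefix sum at time $t$, an item $g\in Q'$ that does not cover $t$ contributes either $\pm\rho_g$ or $0$. Each of the at most $L$ items covering $t$ contributes a vector of norm at most $1+32q$. The prefix sum thus has norm at most $2qB+3+33qL\le H$. So $z\in Z(W^-)$, again contradicting \eqref{eq:thin}.

Altogether, $\sum_{g\in Q}\|\rho_g\|\le(L+1)+16qL+2qB\le5qB$.
\end{proof}

Start with $x_g=p$ for all $g\in G$, and perform stages $r=q,q-1,\dots,0$. Stage $r$ makes the items of class $r$ integral and perturbs only items of lower classes, as follows.

For each $r$-block, take $Q$ and the coefficients from Claim~\ref{cl:residual}. By (F3), write the restriction of $x$ to $Q$ as a convex combination of vectors $y\in\{0,1\}^Q$. Associate with each such $y$ the vector $\sum_{g\in Q}(y_g-x_g)\rho_g$. These vectors have norm at most $5qB$, and their convex hull contains $0$. Apply Lemma~\ref{lem:BG} to the $r$-blocks in chronological order to select one $y$ per block. Writing $\delta_g=y_g-x_g$ for the items $g$ of class $r$, update
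\[
x_g\leftarrow y_g\quad\text{for $g$ of class $r$},\qquad\qquad x_h\leftarrow x_h-\sum_g\delta_ga_{gh}\quad\text{for $h$ of class less than $r$}.
\]
By (i) and (ii), each such $x_h$ changes by at most $2L/B=1/(3L)$. It is perturbed in at most $q\le L$ stages, so it stays in $[0,1]$ until it is rounded. The process is therefore well defined, and it ends with the indicator vector of a set $S$. It remains to bound the effect of one stage at a fixed time $t$.

By (B2), the items of class $r$ covering $t$ come from at most two blocks. By (F3), they change $\sum_{g:\,t\in I_g}x_g$ by at most $2$. The items of lower classes change it by at most $L/(3L)$. Over the $q+1$ stages, the change is at most $3(q+1)$, which is the first bound.

By (i), the change in $\sum_{g\in G^t}x_gu_g$ equals
\[
\sum_{g\le t}\delta_g\rho_g+\sum_{g:\,t\in I_g}\delta_g\sum_{h>t}a_{gh}u_h,
\]
where $g$ ranges over class $r$. In the first sum, the blocks that end by time $t$ contribute a vector of norm at most $2q\cdot5qB$, by Lemma~\ref{lem:BG}. The block in progress contributes at most $5qB$, by (iii). By (ii), the second sum has norm at most $64qL\le11qB$. So one stage contributes at most $26q^2B$, and all stages together contribute at most $26(q+1)q^2B\le312\,q^3L^2$.
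\end{proof}

\section{Discussion and Open Questions}

With knowledge of the future, envy-freeness up to a bounded number of items can be maintained for all additive instances. Since the bound does not depend on $m$, K\H{o}nig's lemma shows that even an infinite sequence of items has a single allocation that is EF$k$ forever. For deterministic algorithms, full knowledge cannot be replaced by foresight of any fixed length $\ell$. Placing $\ell$ worthless goods after every good makes such foresight useless, and the impossibility result of \citet{NT26} then applies.

The main remaining question is the best dependence on $n$. For goods, the optimal $k$ lies between $2$ \citep{HPPZ19} and $O(n^3\log^2n)$ when $n\ge3$. We do not know whether an absolute constant suffices. Theorem~\ref{thm:lower} does not rule this out, but it shows that a sublinear bound cannot be obtained through consensus. We have not optimized the exponents in Theorem~\ref{thm:consensus}, and we prove it only as an existence result. An efficient algorithm with a bound close to linear in $d$ would be of interest. Finally, our arguments use additivity throughout, and we do not know whether a bound independent of $m$ holds for submodular or general monotone valuations.

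\begin{thebibliography}{99}

\bibitem[Amanatidis et al.(2025)]{ALMT25}
G.~Amanatidis, A.~Lolos, E.~Markakis, and V.~Turmel. Online fair division for personalized 2-value instances. arXiv preprint, May 2025.

\bibitem[Amanatidis et al.(2026)]{AGMP26}
G.~Amanatidis, G.~Giaconi, E.~Markakis, and N.~Protopapas. Online fair division meets reordering buffers. arXiv:2607.01159, 2026.

\bibitem[Aziz et al.(2022)]{ACIW22}
H.~Aziz, I.~Caragiannis, A.~Igarashi, and T.~Walsh. Fair allocation of indivisible goods and chores. \emph{Autonomous Agents and Multi-Agent Systems}, 36, 2022.

\bibitem[B\'ar\'any and Grinberg(1981)]{BG81}
I.~B\'ar\'any and V.~S. Grinberg. On some combinatorial questions in finite-dimensional spaces. \emph{Linear Algebra and its Applications}, 41:1--9, 1981.

\bibitem[Chen(2026)]{Chen26}
T.~Chen. Temporal fair division: Simultaneous guarantees for goods and chores. arXiv:2611.23782, 2026.

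\bibitem[Choi and Li(2026)]{CL26}
K.-W. Choi and M.~Li. Temporal fair division of indivisible goods with scheduling. arXiv:2601.12835, 2026.

\bibitem[Choi et al.(2026)]{CLT26}
K.-W. Choi, M.~Li, and N.~Teh. Temporal fair division of indivisible mixed manna: Tractable settings. arXiv:2608.20033, 2026.

\bibitem[Cohen et al.(2026)]{CTW26}
S.~Cohen, N.~Teh, and M.~Wooldridge. Online fair division under an oblivious adversary. arXiv:2609.28333, 2026.

\bibitem[Cookson et al.(2025)]{CES25}
B.~Cookson, S.~Ebadian, and N.~Shah. Temporal fair division. In \emph{AAAI}, 2025.

\bibitem[Doerr and Srivastav(2003)]{DS03}
B.~Doerr and A.~Srivastav. Multicolour discrepancies. \emph{Combinatorics, Probability and Computing}, 12:365--399, 2003.

\bibitem[Elkind et al.(2025)]{ELLNT25}
E.~Elkind, A.~Lam, M.~Latifian, T.~Y. Neoh, and N.~Teh. Temporal fair division of indivisible items. In \emph{AAMAS}, 2025. arXiv:2410.14593.

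\bibitem[He et al.(2019)]{HPPZ19}
J.~He, A.~D. Procaccia, A.~Psomas, and D.~Zeng. Achieving a fairer future by changing the past. In \emph{IJCAI}, 2019.

\bibitem[John(1948)]{John48}
F.~John. Extremum problems with inequalities as subsidiary conditions. In \emph{Studies and Essays Presented to R.~Courant}, pages 187--204. Interscience, 1948.

\bibitem[Lipton et al.(2004)]{LMMS04}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi. On approximately fair allocations of indivisible goods. In \emph{EC}, 2004.

\bibitem[Manurangsi and Suksompong(2022)]{MS22}
P.~Manurangsi and W.~Suksompong. Almost envy-freeness for groups: Improved bounds via discrepancy theory. \emph{Theoretical Computer Science}, 930:179--195, 2022.

\bibitem[Manurangsi and Suksompong(2026)]{MS26}
P.~Manurangsi and W.~Suksompong. Two fish with one net: Temporal fair division and reconfiguration. arXiv:2611.36179, 2026.

\bibitem[Neoh and Teh(2026)]{NT26}
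T.~Y. Neoh and N.~Teh. Closing gaps in online fair division. arXiv:2609.05310, 2026.

\bibitem[Schrijver(1986)]{Sch86}
A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem[Teh(2026)]{Teh26}
N.~Teh. Closing gaps in temporal fair division for chores. arXiv:2611.25892, 2026.

\end{thebibliography}

\end{document}
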